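# Flexible roots in mixed hypergraphs: two root matroids, and branchings of prescribed sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hörsch and Szigeti characterized the mixed hypergraphs that have k disjoint spanning mixed hyperarborescences with between f(v) and g(v) roots at each vertex v. We extend this theorem, and its later matroid-rooted version due to Hoppenot and Szigeti, to matroid-based packings with a second, compatible matroid constraint on the roots.

We then treat the mixed version of the Bérczi–Frank theorem on branchings of prescribed sizes, where the natural condition is known to fail. For two different sizes and any number of branchings, we give an exact characterization and a polynomial algorithm. With three sizes the characterization fails and the problem encodes bipartite exact matching. The problem is in RP for any fixed number of sizes and is NP-complete in general.

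## 1. The problem and the results

### 1.1 Definitions

In a *mixed hypergraph* $F=(V,E)$, each edge $a$ has a vertex set $V(a)$ with $|V(a)|\ge2$ and a set $H(a)\subseteq V(a)$ of permitted heads. A dyperedge has $|H(a)|=1$, and a hyperedge has $H(a)=V(a)$.

Let $\vec E=\{(a,v):a\in E,\ v\in H(a)\}$. An *orientation* is a set $D\subseteq\vec E$ with exactly one pair for each edge. A *partial orientation* has at most one. *Trimming* $(a,v)$ replaces it by an arc $uv$ with $u\in V(a)-v$.

The pair $(a,v)$ *enters* $X\subseteq V$ if $v\in X$ and $V(a)\not\subseteq X$. Let $\delta(X)$ be the set of pairs entering $X$, and let $d_D(X)=|D\cap\delta(X)|$.

A *family* $\mathcal L$ is a finite list of nonempty subsets of $V$, with repetitions allowed. It is *laminar* if any two members are disjoint or nested. Put
$$d_D(\mathcal L)=\sum_{X\in\mathcal L}d_D(X),\qquad
e(\mathcal L)=\max_D d_D(\mathcal L)=\sum_{a\in E}\max_{v\in H(a)}\#\{X\in\mathcal L:(a,v)\text{ enters }X\}.$$
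For a subpartition $\mathcal P$, which may be empty, $e(\mathcal P)$ is the usual number of edges entering some member of $\mathcal P$.

Let $S$ be a finite set of *labels*, each located at a vertex. For $T\subseteq S$, let $T_X$ be the set of labels of $T$ located in $X$. Let $M$ be a matroid of rank $h\ge1$ on $S$.

An *$M$-based packing* with *support* $(D,R)$ consists of a partial orientation $D$, a set $R\subseteq S$, and a trimming of $D$ decomposed into arborescences, one for each $s\in R$, such that:

- the arborescence of $s$ is rooted at the location of $s$ (it may be a single vertex);
- for every vertex $v$, the labels of the arborescences containing $v$ form a basis of $M$.

Let $N$ be a second matroid on $S$, and let $f,g:V\to\mathbb Z_{\ge0}$. Call $R\subseteq S$ *admissible* if it is independent in $N$, every $R_v$ is independent in $M$, and $f(v)\le|R_v|\le g(v)$ for all $v$. An $M$-based packing is *feasible* if its set $R$ is admissible.

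We assume throughout the necessary condition $f(v)\le\min\{g(v),h\}$. In algorithms, matroids are given by rank oracles.

### 1.2 Previous results

Take $S=V\times[k]$ and let $M=N$ be uniform of rank $k$. Feasible packings are then the $(k,f,g)$-flexible packings of Hörsch and Szigeti [12]. They proved that one exists if and only if every subpartition $\mathcal P$ satisfies
$$e(\mathcal P)\ge k|\mathcal P|-\min\{g(\cup\mathcal P),\ k-f(V-\cup\mathcal P)\}.\tag{1}$$

The strongest characterizations in this setting that I know of are below. Here $\alpha,\beta$ refer to the extra requirement $\alpha\le|R|\le\beta$.

| Hypergraph | $M$ | $N$ | Root constraints | Source |
|---|---|---|---|---|
| mixed | uniform | arbitrary | $f,g,\alpha,\beta$ | Hoppenot–Szigeti [9], unifying Szigeti [15] and Gao [7] |
| undirected | arbitrary | free | $f,g,\alpha,\beta$ | Hoppenot–Szigeti [10] |
| directed | arbitrary | free | $\alpha,\beta$ | Hörsch–Peyrille–Szigeti [11] |
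| mixed | arbitrary | free | $R$ prescribed | Fortier et al. [5] |

For digraphs, Király, Szigeti and Tanigawa [14] formulated matroid-based packing, with additional local restrictions, as matroid intersection. Some of these papers also treat augmentation or reachability variants, which we do not consider.

A second line of work bounds the number of roots of each of $k$ branchings separately. Bérczi and Frank [1] solved this problem for digraphs. Hoppenot, Martin and Szigeti [8] solved versions of it for directed hypergraphs and for undirected hypergraphs. Both [8] and [9] point out that the natural extension to the mixed case is false.

### 1.3 New results

Call $M$ and $N$ *compatible* if $S$ is the disjoint union of sets $S^0,S^1$ such that

- every non-spanning circuit of $M$ lies in $S^0$, and
- every circuit of $N$ lies in $S^1$.

This holds when $M$ is uniform (take $S^0=\emptyset$) and when $N$ is free (take $S^1=\emptyset$). So it holds in every row of the table.

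**Theorem 1.** *Let $M,N$ be compatible. A mixed hypergraph has a feasible packing if and only if, for every $U\subseteq V$ and every subpartition $\mathcal P$, with $W=\cup\mathcal P$,*
$$e(\mathcal P)+g(W-U)+r_N(S^1_U)+\sum_{X\in\mathcal P}r_M(S^0_{X\cap U})+\sum_{v\in U-W}r_M(S^0_v)\ \ge\ h|\mathcal P|+f(U-W).\tag{2}$$
*For any costs on $\vec E\cup S$, a cheapest feasible packing can be found in polynomial time.*

In the setting of [12], $S^0=\emptyset$ and $r_N(S_U)=k$ for $U\ne\emptyset$. Only $U=\emptyset$ and $U=V$ matter, and (2) becomes (1).

**Theorem 2.** *Let $M,N$ be compatible and let $\beta$ be an integer.*

*(a) There is a feasible packing with $|R|\le\beta$ if and only if, for every laminar family $\mathcal L$, some admissible $R$ with $|R|\le\beta$ satisfies*
$$e(\mathcal L)+\sum_{X\in\mathcal L}r_M(R_X)\ge h|\mathcal L|.\tag{3}$$
*Such a packing can be found in polynomial time.*

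*(b) Suppose that $M$ is uniform or $N$ is free, and let $\alpha\le\beta$ be an integer. Put $g'(v)=\min\{g(v),r_M(S_v)\}$. There is a feasible packing with $\alpha\le|R|\le\beta$ if and only if the condition in (a) holds and $r_N(S_U)+g'(V-U)\ge\alpha$ for all $U\subseteq V$.*

Theorem 2 thus solves a common generalization of all four problems in the table. Our main application uses a compatible pair in which $M$ is not uniform and $N$ is not free.

Let $1\le\ell_1\le\dots\le\ell_k$ be integers, put $t_j=\ell_1+\dots+\ell_j$, and assume $f\le\min\{g,k\}$. A *branching packing* consists of $k$ disjoint edge sets, oriented and trimmed to spanning branchings $B_1,\dots,B_k$, such that each vertex $v$ is a root of at least $f(v)$ and at most $g(v)$ of them.

Let $n_i$ be the number of roots of $B_i$. The packing is an *$\ell$-packing* if $n_i\le\ell_i$ for all $i$. If $g\equiv k$ and $\ell_k\le|V|$, deleting arcs shows that we could equally require $n_i=\ell_i$.

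For a subpartition $\mathcal P$, define
$$\psi_j(\mathcal P)=j|\mathcal P|+\sum_{v\notin\cup\mathcal P}(f(v)-k+j)^+,$$
$$\varphi(\mathcal P)=\max\Big\{k|\mathcal P|-g(\cup\mathcal P),\ \max_{0\le j\le k}\big(\psi_j(\mathcal P)-t_j\big)\Big\}.$$
For $f\equiv0$ and $g\equiv k$, this is simply $\varphi(\mathcal P)=\sum_i(|\mathcal P|-\ell_i)^+$.

The natural but insufficient condition is $e(\mathcal P)\ge\varphi(\mathcal P)$. We replace it by
$$e(\mathcal P_1+\dots+\mathcal P_m)\ge\varphi(\mathcal P_1)+\dots+\varphi(\mathcal P_m)\quad\text{for all lists of subpartitions }\mathcal P_1,\dots,\mathcal P_m,\tag{4}$$
where $+$ denotes concatenation of families.

Say that $\ell$ *has $\kappa$ blocks* if it can be cut into $\kappa$ intervals, in each of which the entries differ by at most one. In particular, $\ell$ has at most two blocks if it takes at most two values.

**Theorem 3.** *Let $F$ be a mixed hypergraph.*

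*(a) For any $\ell$, condition (4) holds if and only if there is a probability distribution on branching packings with $\mathbb E\,n_i\le\ell_i$ for all $i$.*

*(b) If $\ell$ has at most two blocks, an $\ell$-packing exists if and only if (4) holds. This can be decided in polynomial time.*

The problem of [12] is the case $\ell=(1,\dots,1)$. The last theorem describes what happens beyond the hypotheses above.

**Theorem 4.**

*(a) Deciding whether an $\ell$-packing exists is NP-complete, even for mixed graphs whose undirected edges form a matching, with $f\equiv0$ and $g\equiv k$. Without compatibility, the problem of Theorem 1 is NP-complete for two partition matroids.*

*(b) For $k=3$, condition (4) is not sufficient, and bipartite exact matching reduces in polynomial time to the $\ell$-packing problem.*

*(c) For every fixed number of blocks, the $\ell$-packing problem is in RP.*

*(d) No constant bound on $m$ suffices in (4), even for mixed graphs and $k=2$. In (3), no constant bound on the number of members of $\mathcal L$ containing a vertex suffices, even for $h=2$ and $N$ free.*

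**Sources of the method.** Representing a hyperedge by parallel oriented copies comes from [12]. Our count matroid is a variant of that of Katoh and Tanigawa [13], with roots as elements as in [14, 10]. The key additional observation is that the labels of $S^1$ can be left out of this matroid, which makes room for $N$. Theorem 4(c) uses the determinant method of [2].

## 2. Tools

We use submodular function minimization, the minimax theorem for finite games, and two standard results of Edmonds [4, 6].

**(E1)** Let $b$ be an integer-valued, nondecreasing, submodular function that is nonnegative on nonempty sets. The sets $J$ with $|Z|\le b(Z)$ for all nonempty $Z\subseteq J$ are the independent sets of a matroid. The rank of $Y$ is the minimum of $|Y_0|+\sum_{i\ge1}b(Y_i)$ over partitions of $Y$ into a possibly empty set $Y_0$ and nonempty sets $Y_1,Y_2,\dots$.

**(E2)** For two matroids on $\Omega$, the largest size of a common independent set is $\min_Z(r_1(Z)+r_2(\Omega-Z))$. A nonnegative vector satisfying the rank inequalities of both matroids is a convex combination of common independent sets. A cheapest common independent set of given size can be found in polynomial time.

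The next lemma is due to Durand de Gevigney, Nguyen and Szigeti [3] for digraphs, and to Fortier et al. [5] for directed hypergraphs.

**Lemma 5.** *Let $D$ be a partial orientation, and let $R\subseteq S$ have every $R_v$ independent in $M$. There is an $M$-based packing with support $(D',R)$ for some $D'\subseteq D$ if and only if*
$$d_D(X)+r_M(R_X)\ge h\qquad(\emptyset\ne X\subseteq V).\tag{5}$$
*Such a packing can be found in polynomial time.*

For the algorithm, we recall the reduction to digraphs. Suppose $(a,v)$ has two tails $u,u'$, neither of which can be deleted without violating (5). Then there are tight sets $X,X'$ with $V(a)-X=\{u\}$ and $V(a)-X'=\{u'\}$. The pair $(a,v)$ enters both sets but not their union, so the submodular inequality for $X,X'$ is strict. Hence $X\cap X'$ or $X\cup X'$ violates (5), a contradiction. We can therefore delete tails one at a time, testing (5) by submodular minimization, and then apply the algorithm of [3].

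It follows that, for a partial orientation $D$, the pair $(D,R)$ is the support of an $M$-based packing if and only if (5) holds and
$$d_D(v)+|R_v|=h\qquad(v\in V).\tag{6}$$
Indeed, both conditions are necessary. Conversely, (6) and (5) for singletons make every $R_v$ independent, and (6) forces $D'=D$.

## 3. Proof of Theorem 1

Write $T^i=T\cap S^i$. Compatibility gives
$$r_M(T)=\min\{h,\ r_M(T^0)+|T^1|\}.\tag{7}$$
To see this, add $T^1$ to a basis of $T^0$. The resulting set is independent, or it contains a circuit meeting $S^1$, and every such circuit is spanning.

Compatibility also shows that $T$ is independent in $N$ if and only if $T^1$ is.

### 3.1 Two matroids

For $Z\subseteq E\cup S^0$, let $V(Z)$ consist of the vertices of its edges and the locations of its labels. By (E1), the function
$$b(Z)=h|V(Z)|-h+r_M(Z\cap S^0)$$
defines a matroid $K$ on $E\cup S^0$.

We define two matroids on $\Omega=\vec E\cup S$.

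- To obtain $M_1$, replace each edge $a$ of $K$ by parallel copies $(a,v)$, $v\in H(a)$, and take the direct sum with $N|S^1$.
- A set is independent in $M_2$ if, for every $v$, it has at most $h-f(v)$ elements in $\delta(v)$, at most $g(v)$ in $S_v$, and at most $h$ in $\delta(v)\cup S_v$.

The matroid $M_2$ is laminar, with rank function
$$r_2(Y)=\sum_{v\in V}\min\Big\{h,\ \min\{h-f(v),|Y\cap\delta(v)|\}+\min\{g(v),|Y\cap S_v|\}\Big\}.\tag{8}$$

**Lemma 6.** *Let $D\subseteq\vec E$ and $R\subseteq S$. Then $D\cup R$ is a common independent set of $M_1,M_2$ of size $h|V|$ if and only if $(D,R)$ is the support of a feasible packing.*

*Proof.* Having size $h|V|$ and being independent in $M_2$ is equivalent to (6) together with $f(v)\le|R_v|\le g(v)$ for all $v$. Assume these conditions.

Let $J$ consist of $R^0$ and the edges underlying $D$. Independence in $M_1$ means that $D$ is a partial orientation, $R$ is independent in $N$, and $J$ is independent in $K$. It remains to show that, for a partial orientation $D$, the last condition is equivalent to (5).

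Let $J[X]$ be the set of elements of $J$ lying inside $X$. We claim that $J$ is independent if and only if
$$|J[X]|\le h|X|-h+r_M(R^0_X)\qquad(\emptyset\ne X\subseteq V).\tag{9}$$
Necessity follows by taking $Z=J[X]$ in (E1), and is trivial if this set is empty. For sufficiency, let $\emptyset\ne Z\subseteq J$ and $X=V(Z)$. The quantity $|Z|-r_M(Z\cap S^0)$ does not decrease when $Z$ is enlarged to $J[X]$. So (9) gives $|Z|\le b(Z)$.

By (6), $|J[X]|=h|X|-d_D(X)-|R^1_X|$. Thus (9) reads $d_D(X)+r_M(R^0_X)+|R^1_X|\ge h$. By (7), this is equivalent to (5). ∎

Independence of $J$ in $K$ can be tested by minimizing $b(Z)-|Z|$ over the subsets of $J$ containing a given element, for each element in turn. So (E2) and Lemmas 5 and 6 prove the algorithmic part of Theorem 1.

### 3.2 Necessity of (2)

Let $(D,R)$ support a feasible packing. For $X\in\mathcal P$, (5) gives
$$h\le d_D(X)+g(X-U)+r_M(S^0_{X\cap U})+|R^1_{X\cap U}|.$$
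For $v\in U-W$, we have $f(v)\le r_M(S^0_v)+|R^1_v|$. Sum these inequalities and use $d_D(\mathcal P)\le e(\mathcal P)$ and $|R^1_U|\le r_N(S^1_U)$. This gives (2).

### 3.3 Sufficiency of (2)

Suppose there is no feasible packing. Let $Z$ be an inclusionwise maximal minimizer of $r_1(Z)+r_2(\Omega-Z)$. By (E2) and Lemma 6, the minimum is less than $h|V|$.

Put $Y=\Omega-Z$. Let $\tau(v)$ be the term of $v$ in (8), and let $V_h=\{v:\tau(v)=h\}$.

Consider $v\notin V_h$. If $0<|Y\cap\delta(v)|\le h-f(v)$, moving an element of $Y\cap\delta(v)$ to $Z$ lowers $r_2$ by one and raises $r_1$ by at most one. This contradicts the choice of $Z$. Likewise, $0<|Y\cap S_v|\le g(v)$ is impossible. Since $h-f(v)+g(v)\ge h$, the set $Y$ cannot meet both $\delta(v)$ and $S_v$.

Hence $V-V_h$ splits into three sets:

- $V_f$, where $\tau(v)=h-f(v)$ and $S_v\subseteq Z$;
- $V_g$, where $\tau(v)=g(v)$ and $\delta(v)\subseteq Z$;
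- $V_0$, where $\tau(v)=0$ and $\delta(v)\cup S_v\subseteq Z$.

Let $U'=V_f\cup V_0$, and let $E'$ be the set of edges with a permitted head in $V_g\cup V_0$. Then
$$r_1(Z)\ge r_K(E'\cup S^0_{U'})+r_N(S^1_{U'}).$$

Take a partition $Y_0,Y_1,\dots$ attaining $r_K(E'\cup S^0_{U'})$ in (E1). If $V(Y_i)$ meets $V(Y_j)$ for distinct $i,j\ge1$, then $b(Y_i\cup Y_j)\le b(Y_i)+b(Y_j)$. So we may assume that these vertex sets are disjoint. Complete them by singletons to a partition $\mathcal C$ of $V$.

Let $c$ be the number of edges of $E'$ contained in no class of $\mathcal C$. All these edges lie in $Y_0$. Each label in $Y_0$ adds at most one to the rank of the labels in its class. Therefore
$$r_K(E'\cup S^0_{U'})\ge c+\sum_{X\in\mathcal C}\big(h|X|-h+r_M(S^0_{X\cap U'})\big).$$
Combining these inequalities and cancelling $h|V|$, we obtain
$$c+r_N(S^1_{U'})+\sum_{X\in\mathcal C}\gamma(X)<0,\qquad\text{where }\gamma(X)=r_M(S^0_{X\cap U'})+\tau(X)-h.\tag{10}$$

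Let $\mathcal P$ consist of the classes contained in $V_g\cup V_0$, and let $W=\cup\mathcal P$. A class meeting $V_h$ has $\gamma(X)\ge0$. Every other class $X\notin\mathcal P$ contains a vertex $v_X\in V_f$, and then
$$\gamma(X)\ge r_M(S^0_{v_X})-f(v_X).$$

Let $U$ consist of $W\cap V_0$ and the chosen vertices $v_X$. For $X\in\mathcal P$ we have
$$\gamma(X)=r_M(S^0_{X\cap U})+g(X-U)-h.$$
Finally, $U\subseteq U'$ and $e(\mathcal P)\le c$. So (10) shows that $(\mathcal P,U)$ violates (2). ∎

## 4. The polytope and the proof of Theorem 2

Let $Q$ be the set of nonnegative vectors $(x,z)\in\mathbb R^{\vec E}\times\mathbb R^S$ satisfying:

- **(Q1)** $\sum_{v\in H(a)}x(a,v)\le1$ for $a\in E$, and $z(T)\le r_N(T)$ for $T\subseteq S$;
- **(Q2)** $x(\delta(v))+z(S_v)=h$ and $f(v)\le z(S_v)\le g(v)$ for $v\in V$;
- **(Q3)** $x(\delta(X))+z(S_X-T)+r_M(T)\ge h$ for $\emptyset\ne X\subseteq V$ and $T\subseteq S^0_X$.

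**Lemma 7.** *If $M,N$ are compatible, $Q$ is the convex hull of the incidence vectors of supports of feasible packings.*

*Proof.* Supports lie in $Q$ by (5), (6) and the inequality $r_M(R_X)\le|R_X-T|+r_M(T)$.

Conversely, let $(x,z)\in Q$. Define $y$ on $E\cup S^0$ by $y(a)=\sum_v x(a,v)$ and $y(s)=z(s)$. Then $y\le1$.

For nonempty $Z\subseteq E\cup S^0$, put $X=V(Z)$ and $T=Z\cap S^0$. By (Q2) and (Q3),
$$y(Z)\le\sum_{v\in X}x(\delta(v))-x(\delta(X))+z(T)=h|X|-x(\delta(X))-z(S_X-T)\le b(Z).$$
By the rank formula in (E1), $y$ satisfies the rank inequalities of $K$. Together with (Q1), this shows that $(x,z)$ satisfies those of $M_1$. It satisfies those of $M_2$ by (8) and (Q2), since all its coordinates are at most one.

By (E2), $(x,z)$ is a convex combination of common independent sets. Its coordinate sum is $h|V|$, and no common independent set is larger than this. So every set in the combination has size $h|V|$, and Lemma 6 applies. ∎

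**Proof of Theorem 2(a).** Necessity follows by summing (5). For the algorithm, apply Theorem 1 with cost one on each label and zero on $\vec E$.

For sufficiency, consider the pairs $(D,R)$ in which $D$ is an orientation and $R$ is admissible with $|R|\le\beta$. For each pair, the function $X\mapsto d_D(X)+r_M(R_X)$ is submodular.

Any family can be made laminar by repeatedly replacing two intersecting, non-nested members by their intersection and union. This terminates because $\sum|X|^2$ increases. No step increases the sum of any of these submodular functions over the family. So the hypothesis holds for all families, laminar or not.

Every rational probability distribution on nonempty sets is represented by a family. The minimax theorem therefore gives a random pair $(D,R)$ with
$$\mathbb E\,[d_D(X)+r_M(R_X)]\ge h\qquad(\emptyset\ne X\subseteq V).$$
Let $\bar x$ and $z$ be the expected incidence vectors of $D$ and $R$, and put $\mu(X)=\mathbb E\,r_M(R_X)$. The function $\mu$ is nondecreasing and submodular, and $\mu(\{v\})=z(S_v)\le h$.

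Choose $x$ with $0\le x\le\bar x$ and minimum coordinate sum subject to
$$x(\delta(X))+\mu(X)\ge h\qquad(\emptyset\ne X\subseteq V).$$
We claim that every singleton $\{v\}$ is tight. This is clear if $x(\delta(v))=0$. Otherwise, by minimality, every $(a,v)$ with $x(a,v)>0$ enters a tight set. Tight sets containing $v$ are closed under intersection, by submodularity. So all these pairs enter the smallest tight set $X$ containing $v$, and
$$x(\delta(v))+\mu(\{v\})\le x(\delta(X))+\mu(X)=h.$$
This proves the claim, and hence (Q2).

Condition (Q1) is immediate, and (Q3) follows from $\mu(X)\le z(S_X-T)+r_M(T)$. Thus $(x,z)\in Q$ and $z(S)\le\beta$. By Lemma 7, some feasible packing has $|R|\le\beta$. ∎

**Proof of Theorem 2(b).** Every admissible $R$ satisfies $|R|\le r_N(S_U)+g'(V-U)$, which gives necessity.

For sufficiency, take a support $(D,R)$ from (a), and suppose $|R|<\alpha$. By Lemma 5, it is enough to find an admissible $R'$ of size $\alpha$ with $r_M(R'_X)\ge r_M(R_X)$ for all $X$.

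If $N$ is free, extend the independent sets $R_v$ one label at a time, using $g'(V)\ge\alpha$.

If $M$ is uniform, then $r_M(R_X)=\min\{h,|R_X|\}$ depends only on the vector $(|R_v|)_v$. By Rado's theorem, the vectors of this form that come from $N$-independent sets and are bounded by $g'$ are the integer points of a polymatroid. Its rank is $\min_U(r_N(S_U)+g'(V-U))\ge\alpha$. So $(|R_v|)_v$ can be increased to such a vector of sum $\alpha$. ∎

## 5. Proof of Theorem 3

Let $S=V\times[k]$, where $(v,i)$ is located at $v$ and has *colour* $i$. Let $M_{\rm col}$ be the partition matroid whose rank function $r_{\rm col}$ counts colours. Branching packings are exactly the feasible packings for $M=M_{\rm col}$ and $N$ free: the arborescences of colour $i$ form $B_i$.

Consider a branching packing using $D$. The branchings $B_1,\dots,B_j$ have at least $j|\mathcal P|-d_D(\mathcal P)$ roots in $\cup\mathcal P$. They have at least $(f(v)-k+j)^+$ roots at each other vertex $v$. Hence
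$$d_D(\mathcal P)\ge\psi_j(\mathcal P)-\sum_{i\le j}n_i,\qquad d_D(\mathcal P)\ge k|\mathcal P|-g(\cup\mathcal P).\tag{11}$$

We use the following case of a theorem of Bérczi and Frank [1], which is restated in [8, Section 3].

**Bérczi–Frank theorem.** *Let $\pi$ be an integer-valued intersecting supermodular function on $V$. Consider sets $O_1,\dots,O_k\subseteq V$ with $|O_i|\le\ell_i$, such that each $v$ lies in between $f(v)$ and $g(v)$ of them and each nonempty $X$ meets at least $\pi(X)$ of them. Such sets exist if and only if, for all $0\le j\le k$, all $Y\subseteq V$ and all subpartitions $\mathcal P$ of $V-Y$,*
$$f(Y)+\sum_{X\in\mathcal P}\pi(X)-(k-j)(|Y|+|\mathcal P|)\le t_j,\qquad \sum_{X\in\mathcal P}\pi(X)\le g(\cup\mathcal P).$$

Take $\pi(X)=k-d_D(X)$ for nonempty $X$, optimize over $Y$, and apply Lemma 5 to $M_{\rm col}$. This gives the directed case.

**Lemma 8.** *A directed hypergraph $D$ has an $\ell$-packing if and only if $d_D(\mathcal P)\ge\varphi(\mathcal P)$ for all subpartitions $\mathcal P$.*

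Define
$$\rho_j(D)=\max_{\mathcal P}\big(\psi_j(\mathcal P)-d_D(\mathcal P)\big).$$

**Lemma 9.** *Suppose that $d_D(\mathcal P)\ge k|\mathcal P|-g(\cup\mathcal P)$ for all $\mathcal P$, and that $\rho_p(D)\le t_p$ whenever $p$ is the last index of a block. Then $D$ has an $\ell$-packing.*

*Proof.* By Lemma 8, it suffices to show $\rho_j\le t_j$ for all $j$. We have $\rho_0=t_0=0$. The sequence $\rho_j$ is integer-valued, and it is convex because it is a maximum of convex sequences.

Consider a block with indices $p+1,\dots,p'$ and entries in $\{c,c+1\}$. Suppose $\rho_j>t_j$ for some $p<j<p'$. Since $\rho_p\le t_p$, some $i\in(p,j]$ has $\rho_i-\rho_{i-1}>\ell_i\ge c$. By integrality and convexity, all later increments are at least $c+1$. Hence $\rho_{p'}>t_{p'}$, a contradiction. ∎

**Proof of Theorem 3(a).** Given the distribution, take expectations in (11) to get $\mathbb E\,d_D(\mathcal P)\ge\varphi(\mathcal P)$. Summing over a list gives (4).

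Conversely, assume (4). Apply the minimax theorem to the integer matrix with entries $d_D(\mathcal P)-\varphi(\mathcal P)$. We obtain orientations $D_1,\dots,D_q$, with repetitions allowed, such that
$$\sum_{s=1}^q d_{D_s}(\mathcal P)\ge q\,\varphi(\mathcal P)\quad\text{for all }\mathcal P.$$
Let $D^*$ be the directed hypergraph on $V$ whose edge set is the disjoint union of $D_1,\dots,D_q$.

Consider the instance on $D^*$ with $qk$ branchings, bounds $qf$ and $qg$, and each $\ell_i$ repeated $q$ times. In this instance $\psi_j-t_j$ is affine in $j$ between consecutive multiples of $q$. So its demand function is exactly $q\varphi$.

Lemma 8 gives $qk$ branchings in $D^*$, with $q$ of them associated with each colour $i$. Let $q\,x(a,v)$ be the number of copies of $(a,v)$ that they use. Let $q\,z(v,i)$ be the number of branchings of colour $i$ that have $v$ as a root. Then
$$z(V\times\{i\})\le\ell_i\qquad(i\in[k]).\tag{12}$$

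Conditions (Q1) and (Q2) hold with $h=k$ and $N$ free. To check (Q3) for $M_{\rm col}$, let $T\subseteq S_X$. There are $q(k-r_{\rm col}(T))$ branchings whose colour does not occur in $T$. Each of them enters $X$ or has a root in $X$. This proves (Q3). Lemma 7 and (12) now give the required distribution. ∎

**Proof of Theorem 3(b).** Let $p$ be the last index of the first block. Put $S^1=V\times[p]$ and $S^0=S-S^1$. Define an auxiliary instance as follows:

- $T$ is independent in $M$ if $|T|\le k$ and $|T^0|\le k-p$;
- $T$ is independent in $N$ if $|T^1|\le t_p$.

The matroid $M$ has rank $k$, and its non-spanning circuits lie in $S^0$. So $M$ and $N$ are compatible. We show that the following are equivalent:

1. There is an $\ell$-packing.
2. Condition (4) holds.
3. The auxiliary instance has a feasible packing with $|R|\le t_k$.

Statement 3 can be tested in polynomial time by Theorem 2, so this suffices.

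*1 implies 2.* This follows from part (a).

*2 implies 3.* Take the vector $(x,z)$ constructed in part (a). By (12), $z(S^1)\le t_p$. Since also $z\le1$, condition (Q1) holds for the new $N$. Condition (Q2) is unchanged. For $T\subseteq S^0$ we have
$$r_M(T)=\min\{|T|,k-p\}\ge r_{\rm col}(T),$$
so (Q3) holds for the new $M$. Since $z(S)\le t_k$, Lemma 7 gives statement 3.

*3 implies 1.* Let $(D,R)$ be the support. We have $r_M(R_X)\le k-p+|R^1_X|$ and $|R^0_v|\le k-p$. So (5) and admissibility give
$$d_D(X)+|R^1_X|\ge p,\qquad |R^1_v|\ge(f(v)-k+p)^+.$$
Summing over the members of a subpartition and the vertices outside it yields $\rho_p(D)\le|R^1|\le t_p$.

Similarly, $d_D(X)+|R_X|\ge k$ and $f(v)\le|R_v|\le g(v)$ give
$$\rho_k(D)\le|R|\le t_k,\qquad d_D(\mathcal P)\ge k|\mathcal P|-g(\cup\mathcal P).$$
Lemma 9 now gives an $\ell$-packing. ∎

## 6. Proof of Theorem 4

Except in Section 6.4, we take $f\equiv0$ and $g\equiv k$. Then $\psi_j(\mathcal P)=j|\mathcal P|$. By Lemma 8, an $\ell$-packing exists if and only if some orientation $D$ has $\rho_j(D)\le t_j$ for all $j$.

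### 6.1 Attaching leaves

Start with a mixed hypergraph on a vertex set $C$, called the *core*. For each $v\in C$, choose integers $0=\lambda_0(v)\le\lambda_1(v)\le\dots\le\lambda_k(v)$.

A *leaf of strength $c$ at $v$* is a new vertex $w$ with $c$ parallel arcs $vw$ and one arc $wv$. Attach $\lambda_{c+1}(v)-\lambda_c(v)$ leaves of strength $c$ at $v$, for $0\le c<k$. Thus $v$ has $\lambda_j(v)$ leaves of strength less than $j$.

Orientations $D$ of the resulting mixed hypergraph correspond to orientations $D_0$ of the core. Define the *$j$-value* of a nonempty set $X\subseteq C$ as
$$j-\lambda_j(X)-d_{D_0}(X).$$
Let $\sigma_j(D_0)$ be the largest total $j$-value of a subpartition of $C$.

**Lemma 10.** $\rho_j(D)=\sigma_j(D_0)+\sum_{i\le j}\lambda_i(C)$.

*Proof.* Write $c_w$ for the strength of a leaf $w$, and call $w$ *weak* if $c_w<j$. Then $\sum_{i\le j}\lambda_i(C)=\sum_w(j-c_w)^+$.

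For "$\ge$", take an optimal subpartition of $C$. Add to each member the non-weak leaves attached to it, and add every weak leaf as a singleton. The resulting subpartition attains the right-hand side.

For "$\le$", consider a member $X$ of any subpartition. If $X\cap C=\emptyset$, then $d_D(X)\ge c_w$ for each $w\in X$, so
$$j-d_D(X)\le\sum_{w\in X}(j-c_w)^+.$$
Otherwise, every weak leaf attached to $X\cap C$ lies in $X$ or sends an arc into $X$. Therefore
$$j-d_D(X)\le j-\lambda_j(X\cap C)-d_{D_0}(X\cap C)+\sum_{w\in X-C}(j-c_w)^+.$$
Summing over the members proves the lemma. ∎

Given integers $s_0=0,s_1,\dots,s_k$, put
$$\ell_j=\lambda_j(C)+s_j-s_{j-1}.\tag{13}$$
If this sequence is positive and nondecreasing, Lemma 10 shows that *an $\ell$-packing exists if and only if some orientation $D_0$ of the core has $\sigma_j(D_0)\le s_j$ for all $j$.*

### 6.2 Proof of (a)

The problem is clearly in NP. Take a 3-SAT instance with $n$ variables and $k$ clauses, each containing three distinct literals.

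The core has the $2n$ literals as its vertices, with an undirected edge joining each complementary pair. An orientation is a truth assignment in which the heads are true.

Put $\lambda_j(v)=j-1$ if $v$ occurs in clause $j$, and $\lambda_j(v)=j$ otherwise. These numbers are nondecreasing in $j$. Put $s_j=2$ for $j\ge1$. Then (13) gives $\ell_1=2n-1$ and $\ell_j=2nj-3$ for $j\ge2$, which is positive and nondecreasing.

Suppose $X$ has positive $j$-value. Then every literal in $X$ belongs to clause $j$, no edge enters $X$, and the value is one. Moreover $X$ contains a false literal, because along with any true literal it must contain its complement. Conversely, each false literal of clause $j$ is a singleton of $j$-value one.

So $\sigma_j$ is the number of false literals in clause $j$. An $\ell$-packing therefore exists if and only if the formula is satisfiable.

For the second assertion, take $M=M_{\rm col}$ and let $N$ allow at most $\ell_i$ labels of colour $i$. ∎

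### 6.3 Proof of (b)

In *bipartite exact matching* we are given a bipartite graph with classes $A,B$ of size $n$, a red–blue colouring of its edges, and an integer $r$. The question is whether some perfect matching has exactly $r$ red edges.

Let $m_{\rm r}$ and $m_{\rm b}$ be the numbers of red and blue edges. We may assume that there are no isolated vertices, that $0\le r\le m_{\rm r}$, and that $0\le n-r\le m_{\rm b}$.

The core has a vertex $o$, a *hub* for each vertex of $A$, and a *port* for each edge of the bipartite graph. Join each port to the hub of its end in $A$ by two opposite arcs. A hub and its ports form a *cluster*. For each vertex of $B$, add a hyperedge consisting of $o$ and the ports of the incident edges.

Take $k=3$ and the following parameters.

| Vertex | $(\lambda_1,\lambda_2,\lambda_3)$ |
|---|---|
| $o$ | $(1,2,3)$ |
| hub | $(0,2,3)$ |
| red port | $(0,0,2)$ |
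| blue port | $(0,1,1)$ |

Put $(s_1,s_2,s_3)=(0,\ m_{\rm r}-r,\ m_{\rm b}-n+r)$. In (13) we get $\ell_1=1\le\ell_2$ and $\ell_3-\ell_2\ge2m_{\rm r}-2s_2\ge0$.

A set has positive 1-value exactly when it avoids $o$ and nothing enters it. Such sets are the unions of clusters containing no head of a hyperedge. So $\sigma_1=0$ if and only if every cluster contains such a head. There are $n$ clusters and $n$ hyperedges, so this means that the heads are the ports of a perfect matching.

For $j=2,3$, a set containing $o$ or a hub has nonpositive $j$-value. A set of ports has value at most that of any of its singletons. Let $\epsilon\in\{0,1\}$ indicate whether a given port is the head of its hyperedge. Its 2-value and 3-value are $(1-\epsilon,-\epsilon)$ if it is red, and $(-\epsilon,1-\epsilon)$ if it is blue.

So $\sigma_2$ counts the red ports that are not heads of hyperedges, and $\sigma_3$ counts the blue ones. Hence $\sigma\le s$ if and only if the heads give a perfect matching with at least $r$ red and at least $n-r$ blue edges. This proves the reduction.

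Now take an alternately coloured 4-cycle and $r=1$. There is no exact matching, and hence no $\ell$-packing. The two perfect matchings give orientations with $\sigma=(0,0,2)$ and $\sigma=(0,2,0)$, whose average is $s=(0,1,1)$.

Choose one of these two orientations uniformly at random. Then $\mathbb E\,\rho_j(D)=t_j$ for all $j$, so $\mathbb E\,d_D(\mathcal P)\ge\varphi(\mathcal P)$ for all $\mathcal P$. Thus (4) holds. ∎

### 6.4 Proof of (c)

Here $f$ and $g$ are arbitrary, and $\ell$ has $\kappa$ blocks. By (11) and Lemma 9, an $\ell$-packing exists if and only if some branching packing has $\sum_{i\le p}n_i\le t_p$ at the last index $p$ of every block. So it suffices to determine the possible vectors $(\nu_1,\dots,\nu_\kappa)$ of total numbers of roots in the blocks.

We define matrices $A_1,A_2$ with rows indexed by $V\times[k]$ and columns indexed by $\vec E\cup S$. Write $\mathbf 1_{v,i}$ for the unit vectors.

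In $A_1$, the column of the label $(v,i)$ is $\mathbf 1_{v,i}$. For each edge $a$, fix $u_a\in V(a)$ and give all pairs $(a,v)$ the same column
$$\sum_{i=1}^k\ \sum_{u\in V(a)-u_a}\xi_{a,u,i}\,(\mathbf 1_{u,i}-\mathbf 1_{u_a,i}),$$
where the $\xi_{a,u,i}$ are indeterminates.

In $A_2$, the column of $(a,v)$ has fresh indeterminates in the rows $(v,i)$ with $i\le k-f(v)$. The column of a label at $v$ has fresh indeterminates in the rows $(v,i)$ with $i>k-g(v)$. All other entries are zero.

Let $I=D\cup R$ be a set of $k|V|$ columns. Then $\det A_2[I]\ne0$ if and only if (6) holds with $h=k$ and $f(v)\le|R_v|\le g(v)$ for all $v$. Assume this. We claim that $\det A_1[I]\ne0$ if and only if $(D,R)$ supports a branching packing.

Suppose the determinant is nonzero. No two columns are equal, so $D$ is a partial orientation. For nonempty $X$, exactly $k|X|-d_D(X)$ elements of $I$ lie inside $X$. Their columns are supported on $X\times[k]$ and have coordinate sum zero in each colour absent from $R_X$. So they lie in a space of dimension $k|X|-k+r_{\rm col}(R_X)$. This gives (5).

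Conversely, given a packing, specialize the column of an edge trimmed to $uv$ in $B_i$ to $\mathbf 1_{v,i}-\mathbf 1_{u,i}$. After ordering each branching from its roots, $A_1[I]$ is triangular with unit diagonal. This proves the claim.

Let $\Delta$ be a diagonal matrix with a fresh indeterminate for each element of $\vec E\cup S$. Multiply the entry of each label whose colour lies in block $j$ by a further indeterminate $\zeta_j$.

In the Cauchy–Binet expansion of $\det(A_1\Delta A_2^{\mathsf T})$, different sets $I$ cannot cancel. So the coefficient of $\zeta_1^{\nu_1}\cdots\zeta_\kappa^{\nu_\kappa}$ is nonzero exactly when some branching packing has block totals $\nu$.

These coefficients have degree at most $3k|V|$ in the other indeterminates. Substitute independent random values from $\{1,\dots,6k|V|\}$ for those indeterminates. By the Schwartz–Zippel lemma, any given nonzero coefficient remains nonzero with probability at least $1/2$. All coefficients can then be computed by interpolation on $(k|V|+1)^\kappa$ points. For fixed $\kappa$, this is a polynomial algorithm with one-sided error. ∎

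### 6.5 Proof of (d)

Let $q\ge3$. Take vertices $o$ and $u_i,v_i,w_i$ for $i\in[q]$. The arcs are $ou_1$ and $u_iv_i,\ v_iu_i,\ u_iw_i,\ w_iu_i$ for $i\in[q]$. The undirected edges are $v_iu_{i+1}$ for $i<q$. Let $k=2$ and $\ell=(1,2q)$.

A spanning arborescence must be rooted at $o$. Since the underlying simple graph is a tree, it uses every undirected edge and all arcs $u_iv_i$ and $u_iw_i$. The second branching then has $o$ and all $v_i,w_i$ as roots. So there is no $\ell$-packing.

Consider two branching packings.

- In $\Pi$, the branching $B_1$ is this arborescence, and $B_2$ consists of the arcs $w_iu_i$. So $(n_1,n_2)=(1,2q+1)$.
- In $\Pi'$, the branching $B_1$ consists of all $v_iu_i$, $u_iw_i$ and $u_{i+1}v_i$, and has roots $o,v_q$. The branching $B_2$ consists of all $w_iu_i$ and $u_iv_i$. So $(n_1,n_2)=(2,q+1)$.

Choose $\Pi'$ with probability $\theta=1/(q-1)$ and $\Pi$ otherwise. Then $\mathbb E\,n_1=t_1+\theta$ and $\mathbb E(n_1+n_2)=t_2$. By (11), $\mathbb E\,d_D(\mathcal P)\ge\varphi(\mathcal P)-\theta$ for all $\mathcal P$. Both sides of (4) are integers, so (4) holds whenever $m<q-1$. This proves the first assertion.

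For the second, let $S$ be the set of the $2q+2$ labels used by $\Pi$. Take $M=M_{\rm col}|S$, $N$ free and $\beta=2q+1$. As shown above, no feasible packing has $|R|\le\beta$.

Each set $R(i)=S-\{(v_i,2)\}$ is admissible and has size $\beta$. Put $R'=\bigcap_iR(i)$. Submodularity gives
$$\frac1q\sum_{i=1}^q r_M(R(i)_X)\ge\Big(1-\frac1q\Big)r_M(S_X)+\frac1q\,r_M(R'_X).$$
Let $D$ and $D'$ be the partial orientations used by $\Pi$ and $\Pi'$. The label set of $\Pi'$ is $R'\cup\{(v_q,1)\}$. So (5) gives
$$d_D(X)+r_M(S_X)\ge2,\qquad d_{D'}(X)+r_M(R'_X)\ge2-|X\cap\{v_q\}|.$$

Suppose that $v_q$ lies in fewer than $q$ members of $\mathcal L$. Combining these inequalities, the average over $i$ of $e(\mathcal L)+\sum_{X\in\mathcal L}r_M(R(i)_X)$ exceeds $2|\mathcal L|-1$. So some $R(i)$ satisfies (3). Since $q$ is arbitrary, the second assertion follows. ∎
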